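\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,mathrsfs}
\usepackage{paralist}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Ham}{\mathrm{Ham}_c}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\title{Ergodic geodesic flows \\ whose geodesics all oscillate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $n\geqslant3$ we construct a complete smooth Riemannian metric on $\R^n$ whose geodesic flow is conservative and ergodic, and all of whose geodesics are oscillating. In particular, already in dimension three, an ergodic geodesic flow need not have a closed orbit, or even a bounded one.
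\end{abstract}

\section{Introduction}
The geodesics $\gamma:\R\to M$ of a complete noncompact Riemannian manifold fall into three classes, see, e.g., \cite{BS}. A geodesic is {\em bounded} if its image is relatively compact, {\em escaping} if it is a proper map, and {\em oscillating} otherwise. Two classical lines of research give existence theorems for the first two classes. One goes back to Cohn-Vossen \cite{CV}, who asked whether every complete Riemannian plane contains an escaping geodesic. Bangert \cite{Ba81} proved that it does; see \cite{CDL},\cite{BS} for later work. The other concerns closed geodesics. Bangert \cite{Ba80} found infinitely many on every complete surface of finite area, and asked whether finite volume forces at least one in every dimension \cite[Section 2.3]{BM}.

These theorems are two-dimensional, and they leave two questions in higher dimensions. Must a complete manifold contain a geodesic that is either bounded or escaping? And does recurrence of the geodesic flow, the main dynamical consequence of finite volume, force a closed geodesic? One example answers both in the negative, in all dimensions $n\geqslant 3$.

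\begin{The}\label{main}
For every $n\geqslant3$ there is a complete $C^\infty$ Riemannian metric on $\R^n$ with the following properties.
\begin{enumerate}[(a)]
\item No half-geodesic is bounded. In particular, there is no closed geodesic.
\item Every geodesic is oscillating.
\item The geodesic flow is conservative and ergodic for the Liouville measure.
\end{enumerate}
\end{The}

By \cite{Ba81}, the statement is false for $n=2$. Our metrics have infinite volume, so they do not answer Bangert's finite volume question. They do show that a positive answer cannot follow from recurrence or ergodicity alone, in any dimension $n\geqslant3$. The closest published example we know is due to Bangert and R\"ottgen \cite{BR}: a four-dimensional ball with strictly convex boundary that contains a complete geodesic but no closed one.

We start from hyperbolic space and modify the metric infinitely often, farther and farther out, without ever creating a bounded half-geodesic. Each modification has two parts:
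\begin{enumerate}[(1)]
\item a system of lenses, which undoes the scattering caused by all the earlier modifications, and
\item a tilted mirror, which sends prescribed geodesics back.
\end{enumerate}
The tilt makes one component of the momentum drift, and this prevents trapping. The main difficulty is to control {\em all} geodesics, including those that meet the edges of the lenses or of the mirror. We do so by a general position argument, which needs $n\geqslant3$.

The scheme is in the spirit of Anosov and Katok \cite{AK}, and ergodicity comes from Katok's Basic Lemma \cite{Ka}. Approximation of Hamiltonian maps by shears, or by mechanical flows, was studied by Berger and Turaev \cite{BT} and by Kazandjian, Pozzoli and Sigalotti \cite{KPS}. We need a version that is uniform on the whole phase space, and we prove it below.

Section 2 introduces the class of metrics we work with and recalls two known results. In Section 3 we build the lenses and the mirror, and prove Theorem \ref{main}.

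\section{Preliminary facts}
\subsection{Layered metrics and models}
Let $d=n-1\geqslant2$ and $M=\R^d\times(0,\infty)$, with coordinates $(x,r)$. We split vectors of $\R^d$ as $x=(x_1,x')\in\R\times\R^{d-1}$, and put $e_1=(1,0)$. Geodesics have unit speed and are oriented. The momentum conjugate to $x$ is denoted by $p$, and we call $(x,p)$ the {\em state} of the geodesic. We write $\Ham$ for the group of compactly supported Hamiltonian diffeomorphisms.

A metric is {\em layered} in a region if it has there the form
$$
N(x,r)^2dr^2+r^2|dx|^2,\qquad N>0.
$$
We call $N$ the {\em lapse}. The lapse $1/r$ gives the hyperbolic metric. In a layered region, $\dot r=0$ implies $|p|=r$ and $\ddot r>0$. Hence $r$ has no local maximum along a geodesic. It follows that no half-geodesic stays in a compact subset of a layered region, since $r$ would be constant on a limit geodesic. While $r$ increases, the state solves Hamilton's equations, with $r$ as time, for
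\begin{equation}\label{ham}
-N(x,r)\sqrt{1-|p|^2/r^2}.
\end{equation}

A {\em model} is a layered metric on $M$ whose lapse depends only on $r$ and equals $1/r$ outside a compact interval. In a model, $p$ is conserved and $x$ moves monotonically along a straight line. If $p=0$ the geodesic is vertical. Otherwise it turns at $r=|p|$, it has $r\to\infty$ at both ends, and its total horizontal displacement is $2D(p)$, where
$$
D(p)=p\int_{|p|}^\infty\frac{N(r)\,dr}{r\sqrt{r^2-|p|^2}}.
$$
Thus $D(p)$ is a positive multiple of $p$. In the hyperbolic case $D(p)=p/|p|^2$.

Let $\G$ be the symplectic manifold of geodesics of a model, and let $\sigma:\G\to\G$ reverse orientation. This is a free antisymplectic involution. Let $Y\subset\G$ consist of the geodesics with $r\to\infty$ in the future. The coordinates $(b,p)$, where $b=\lim_{t\to\infty}x(t)$, identify $Y$ with standard $\R^{2d}$. Put
$$
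\Lambda=\{p=0\}\subset Y,\qquad P=\sigma(\Lambda)=\G\setminus Y.
$$
So $r\to0$ in the past exactly on $\Lambda$, and in the future exactly on $P$. We have
\begin{equation}\label{sigma}
\sigma(b,p)=(b-2D(p),-p)\qquad\text{on }Y\setminus\Lambda.
\end{equation}
Since $D(p)-p/|p|^2$ is smooth on $\R^d$, a shear of $Y$ conjugates \eqref{sigma} to its hyperbolic version. Hence $\G$ is diffeomorphic to $S^d\times S^d$ minus the diagonal. It is connected, and $H^1_c(\G)=0$ because $d\geqslant2$.

\subsection{Admissible metrics}
\begin{defn}
A metric on $M$ that equals a model outside a compact set is {\em tame} if
\begin{enumerate}[(T1)]
\item no half-geodesic is bounded, and
\item no geodesic has $r\to0$ at both ends.
\end{enumerate}
It is {\em admissible} if it is joined to its model by a piecewise smooth path of tame metrics, all equal to the model outside one compact set.
\end{defn}

A model geodesic that leaves the box $\{|x|\leqslant a,\ 1/a\leqslant r\leqslant a\}$ through the side or the top never returns. Neither does one that descends to a sufficiently small value of $r$, because it then moves horizontally by at least a constant times $1/|p|$ before it regains the level $1/a$. So by (T1) every geodesic of a tame metric $g$ eventually coincides with a model geodesic, its {\em future asymptote}. This identifies the space of geodesics of $g$ symplectically with $\G$.

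Reversal of $g$-geodesics then becomes an antisymplectic involution $\sigma_g$ of $\G$, equal to $\sigma$ outside a compact set. Locally it is given by the geodesic flow over a bounded time, so it varies smoothly along a smooth path of tame metrics as in the definition. Condition (T2) says that $\sigma_g(P)\cap P=\varnothing$.

\begin{Pro}\label{moser}
If $g$ is admissible, then $\sigma_g=\Theta\sigma\Theta^{-1}$ for some $\Theta\in\Ham(Y)$, extended to $\G$ by the identity.
\end{Pro}

\begin{proof}
We use Moser's method on each smooth piece of the path. Let $\sigma_s$ be the corresponding involutions. The vector field $(\partial_s\sigma_s)\circ\sigma_s$ is symplectic with compact support, so it has a compactly supported Hamiltonian $H_s$. For any function $K$ we have $(\sigma_s)_*X_K=-X_{K\circ\sigma_s}$. Differentiating $\sigma_s^2=\mathrm{id}$ therefore gives $H_s\circ\sigma_s=H_s$.

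The closed sets $P$ and $\sigma_s(P)$ are disjoint. So there is a smooth family $\phi_s\geqslant0$, vanishing near $P$, with $\phi_s+\phi_s\circ\sigma_s>0$. The functions
$$
K_s=\frac{\phi_s}{\phi_s+\phi_s\circ\sigma_s}\,H_s
$$
have compact support in $Y$ and satisfy $X_{K_s}-(\sigma_s)_*X_{K_s}=X_{H_s}$. If $\Theta_s$ is their flow, then $\Theta_s^{-1}\sigma_s\Theta_s$ does not depend on $s$.
\end{proof}

We call such a $\Theta$ a {\em normalization}. The {\em label} of a $g$-geodesic is the image of its future asymptote under $\Theta^{-1}$. Reversal acts on labels by $\sigma$, and $\Lambda$ and $P$ keep their meaning. If $\Xi\in\Ham(Y)$ commutes with $\sigma$, then $\Theta\Xi$ is another normalization, and the geodesic with new label $w$ has old label $\Xi(w)$. Such maps are easy to produce:
\begin{equation}\label{double}
\begin{minipage}{0.85\textwidth}
if $\Omega\subset Y\setminus\Lambda$ is open and $\Omega\cap\sigma(\Omega)=\varnothing$, then each $\Xi\in\Ham(\Omega)$ extends, by $\sigma\Xi\sigma$ on $\sigma(\Omega)$, to an element of $\Ham(Y)$ commuting with $\sigma$.
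\end{minipage}
\end{equation}

\begin{defn}
A level $r_0$ is {\em high} for an admissible metric $g$ if $g$, and all the metrics of a path as above, are hyperbolic on $\{r\geqslant r_0/2\}$. An {\em extension} of $(g,r_0)$ is an admissible metric that equals $g$ on $\{r\leqslant r_0\}$. A {\em core} is a maximal geodesic arc in $\{r\leqslant r_0\}$.
\end{defn}

A geodesic of $g$ has at most one core, and the core inherits its label. A geodesic of an extension may have many cores.

\subsection{Facts from symplectic geometry and ergodic theory}
The first is Katok's Basic Lemma; see also \cite[Section 3]{Le} for its use on noncompact manifolds.

\begin{Pro}[{\cite[Section 3]{Ka}}]\label{katok}
Let $B_1,\dots,B_m$ and $C_1,\dots,C_m$ be two families of pairwise disjoint compact sets in a connected symplectic manifold $\Omega$, with $\vol(B_j)=\vol(C_j)$. For every $\eps>0$ there is $\Xi\in\Ham(\Omega)$ with $\vol(\Xi(B_j)\triangle C_j)<\eps$ for all $j$.
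\end{Pro}

The second is Hopf's ratio ergodic theorem, see, e.g., \cite{Kr}.

\begin{Pro}\label{hopf}
Let $\phi^t$ be a conservative flow preserving a $\sigma$-finite measure $\mu$. Let $f,f_0\in L^1(\mu)$, where $f_0\geqslant0$ and $f$ vanishes outside $\{f_0>0\}$. For almost every $v\in\{f_0>0\}$, the ratio
$$
\int_Jf(\phi^tv)\,dt\Big/\int_Jf_0(\phi^tv)\,dt
$$
has a limit $\bar f(v)$ as the interval $J$ exhausts $\R$. Moreover, $\int_A\bar ff_0\,d\mu=\int_Af\,d\mu$ for every invariant set $A$.
\end{Pro}

\section{Lenses, mirrors and oscillating geodesics}

\subsection{Uniform approximation by lenses}
\begin{Lem}\label{lens}
Let $I\subset(0,T)$ be an open interval, $G\in\Ham(\R^{2d})$, and $\theta,\eta,\eps>0$. There are a smooth diagonal matrix $Q(\tau)$ and a smooth function $V(x,\tau)$, both vanishing for $\tau$ outside a compact subset of $I$, such that:
\begin{enumerate}[(a)]
\item $\nabla_xV$ is bounded, and $|V|+|\partial_\tau V|\leqslant C(1+|x|)$;
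\item the flow of $\frac12|p|^2+\frac12\langle Qx,x\rangle$ over $[0,T]$ is $(x,p)\mapsto(x+\theta p,p)$;
\item the flow of $\frac12|p|^2+\frac12\langle Qx,x\rangle+V$ over $[0,T]$ is $A\circ\Psi$, where
$$
A(x,p)=(x+\theta p,\,p+\eta e_1),\qquad \sup_{\R^{2d}}|\Psi-G|\leqslant\eps.
$$
\end{enumerate}
\end{Lem}

\begin{proof}
Let $H_t$, $t\in[0,1]$, generate $G$. Fourier inversion in polar coordinates gives
$$
H_t(z)=\int_{S^{2d-1}}\psi_t(\xi,\langle\xi,z\rangle)\,d\xi,\qquad
\psi_t(\xi,s)=\frac{1}{(2\pi)^{2d}}\,\mathrm{Re}\int_0^\infty\widehat H_t(\rho\xi)e^{i\rho s}\rho^{2d-1}d\rho.
$$
The function $\psi$ and its derivatives are bounded, and $\partial_s\psi\to0$ as $|s|\to\infty$, uniformly in $(t,\xi)$. Fix a large integer $m$ and a small $\delta>0$. Partition the sphere into cells $\omega_j$ of diameter at most $\delta$, and pick $\xi_j\in\omega_j$. Choose times $\tau_{ij}\in I$, $0\leqslant i<m$, increasing in the lexicographic order.

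We construct $Q$ by Ermakov's substitution. If $\varrho_l>0$ and $\alpha_l(\tau)=\int_0^\tau\varrho_l^{-2}$, then $\varrho_l\cos\alpha_l$ and $\varrho_l\sin\alpha_l$ solve $\ddot x+Q_lx=0$ with $Q_l=\varrho_l^{-4}-\ddot\varrho_l/\varrho_l$. Take $\varrho_l=\sqrt{1+\tau^2}$ until slightly after the beginning of $I$, and $\varrho_l=\sqrt{1+(\tau-T+\theta)^2}$ from slightly before its end. On both pieces $Q_l=0$. The solution with initial value $z=(x^0,p^0)$ is
$$
x_l(\tau)=\varrho_l(\tau)\big(x_l^0\cos\alpha_l(\tau)+p_l^0\sin\alpha_l(\tau)\big),\qquad 1\leqslant l\leqslant d.
$$
By making $\varrho_l$ small between consecutive times, we can prescribe the phases $\alpha_l(\tau_{ij})$ and $\alpha_l(T)$ modulo $2\pi$, while keeping $\varrho_l(\tau_{ij})=1$. The choice $\alpha_l(T)\equiv\arctan\theta$ gives (b). We choose the other phases, and vectors $v_j\in\R^d$, so that $\langle v_j,x(\tau_{ij})\rangle=\langle\xi_j,z\rangle$ for all $z$. On a short window around $\tau_{ij}$ we then have $\langle v_j,x(\tau)\rangle=\langle\xi(\tau),z\rangle$ with $|\xi(\tau)-\xi_j|\leqslant\delta$.

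Take the windows disjoint. Let $\gamma_{ij}\geqslant0$ be supported in the window around $\tau_{ij}$, with integral $|\omega_j|/m$, and put
$$
V(x,\tau)=\sum_{i,j}\gamma_{ij}(\tau)\,\psi_{i/m}(\xi_j,\langle v_j,x\rangle)-\eta\gamma(\tau)x_1.
$$
Here $\gamma$ is supported in $I$, after all the windows and after the support of $Q$, with $\int\gamma=1$ and $\int(T-\tau)\gamma=0$. Then (a) holds. The full flow is $A\circ\Psi$, where $\Psi$ is generated by $\sum\gamma_{ij}(\tau)\psi_{i/m}(\xi_j,\langle\xi(\tau),z\rangle)$.

Fix $i$ and $z$, and integrate the vector field of this Hamiltonian over the windows with first index $i$. We claim that the result is $m^{-1}(X_{H_{i/m}}(z)+o(1))$ as $\delta\to0$, uniformly in $i$, $m$ and $z\in\R^{2d}$. For bounded $z$ this is convergence of Riemann sums. For large $z$ we have $X_{H_{i/m}}(z)=0$. Given $s_0$, the cells whose window contains a time with $|\langle\xi(\tau),z\rangle|\leqslant s_0$ have total measure $O(\delta+s_0/|z|)$. On all other cells $\partial_s\psi$ is small if $s_0$ is large. This proves the claim.

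The vector fields involved, and their Lipschitz constants, are bounded by a fixed multiple of $\gamma_{ij}$. So the $i$-th group of windows moves $z$ to
$$
z+m^{-1}\big(X_{H_{i/m}}(z)+o(1)\big)+O(m^{-2}),
$$
uniformly in $z$. The discrete Gronwall inequality gives (c).
\end{proof}

\subsection{General position at the large scale}
Fix a smooth function $\ell_0\geqslant0$ on $\R$ that is positive exactly on $(1,8)$. Put
$$
\tau(u)=\int_1^u\frac{\ell_0(s)}{s^2}\,ds,\qquad T=\tau(7),\qquad I=(\tau(2),\tau(3)),
$$
and let $Q$ be as in Lemma \ref{lens}. Consider the metric $\ell^2du^2+u^2|dy|^2$ on $\R^d\times(1,8)$, where
\begin{equation}\label{ell}
\ell(y,u)=\ell_0(u)-\tfrac12\tau'(u)\chi(y)\langle Q(\tau(u))y,y\rangle+a(y,u).
\end{equation}
The cutoff $\chi$ equals $1$ near $0$, and its support is so small that $\ell>0$. The function $a$ is small and has compact support in $\{y\neq0,\ 4\leqslant u\leqslant5\}$. We write $\pi$ for the momentum conjugate to $y$.

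The metric degenerates at $u=1$, so we use the following rule. A geodesic that descends through $u=2$ with momentum $\pi$ comes back to $u=2$ with the same momentum, displaced by
\begin{equation}\label{floor}
2\pi\int_{|\pi|}^2\frac{\ell_0(u)\,du}{u\sqrt{u^2-|\pi|^2}}.
\end{equation}
This vector is smooth in $\pi$ for $|\pi|<2$, and it is the true displacement if $|\pi|>1$. We call the resulting curves {\em limit trajectories}. By \eqref{ham} and Lemma \ref{lens}(b), the flow of states from $u=1$ to $u=7$ fixes the origin, with derivative
\begin{equation}\label{lin}
(y,\pi)\mapsto(y+\theta\pi,\pi).
\end{equation}

For $|\pi|\leqslant6$, take the limit trajectory that arrives at the point $(0,7)$ from below with momentum $\pi$. Follow it backwards until $u=7$ again. Let $\Sigma$ be the compact set of those $\pi$ for which it is then back at $(0,7)$.

\begin{Lem}\label{generic}
We can choose $a$ and $c_0>0$ so that $|\pi'+\tilde\pi'|\geqslant c_0$ whenever $\pi,\tilde\pi\in\Sigma$ are not both zero.
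\end{Lem}

\begin{proof}
Let first $a=0$. Trajectories with $|\pi|\geqslant3$ stay where $\ell=\ell_0$, so they have nonzero displacement. By \eqref{lin}, a trajectory with small $\pi$ ends at $y=-2\theta\pi+O(|\pi|^2)$. Hence, for some $\delta>0$,
\begin{equation}\label{annulus}
\Sigma\subset\{0\}\cup\{\delta<|\pi|<3\}.
\end{equation}
Choose $c>0$ so that the trajectories with $\delta\leqslant|\pi|\leqslant3$ first cross the slab $\{4\leqslant u\leqslant5\}$ inside $\{c<|y|<1/c\}$. We allow all smooth $a$ that are supported in the closure of this part of the slab and are close to $0$. Then \eqref{annulus} persists: trajectories with very small $\pi$ miss the support of $a$, and for the others we use compactness. The crossings for different $\pi$ remain disjoint.

Let $w_a(\pi)$ be the state at which the backward trajectory first reaches $u=4$. Let $S$ be the smooth involution on ascending states at $u=4$ that follows a trajectory backwards until $u=4$ again, and reverses it. It does not depend on $a$. A trajectory is its own reverse exactly when its momentum vanishes in $\{u\leqslant2\}$. So $\mathrm{Fix}\,S$ is a submanifold of dimension $d$. Reversal splits $\Sigma\setminus\{0\}$ into blocks of two kinds:
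\begin{itemize}
\item singletons $\{\pi\}$ with $w_a(\pi)\in\mathrm{Fix}\,S$, which is $d$ equations;
\item pairs $\{\pi,\pi^*\}$ with $S(w_a(\pi))=w_a(\pi^*)$, which is $2d$ equations.
\end{itemize}

For distinct $\pi^1,\dots,\pi^k$ in the annulus, the map $a\mapsto(w_a(\pi^1),\dots,w_a(\pi^k))$ is a submersion. Indeed, by \eqref{ham}, a variation of $a$ that vanishes along one crossing exerts on it an arbitrary force, determined by its gradient. It can be supported away from the other crossings. Such forces produce every variation of the final state, since the Hessian of \eqref{ham} in the momentum is invertible.

Suppose that $\pi'+\tilde\pi'=0$ for some $\pi,\tilde\pi\in\Sigma$, not both zero. Then one or two blocks form a tuple of $k\leqslant4$ distinct momenta that lies in one of finitely many linear subspaces of codimension $d-1\geqslant1$ in $(\R^d)^k$. The tuple satisfies $kd$ equations, which is more than the dimension of the subspace. By parametric transversality, no such tuple exists for a residual set of $a$. The constant $c_0$ then exists by compactness and \eqref{annulus}.
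\end{proof}

\subsection{The tilted mirror}
Let $g$ be admissible, with a normalization $\Theta$ and a high level $r_0$. Given $\eta>0$, $\theta\in(0,1]$ and a smooth compactly supported $\varphi:(0,\infty)\to[0,1]$, put
\begin{equation}\label{R}
\begin{split}
E(p)&=\theta p-\varphi(|p|)D(p),\\
R(b,p)&=\big(b+E(p)+E(p+2\eta e_1),\ -p-2\eta e_1\big).
\end{split}
\end{equation}
Since $E$ is odd, $R$ is an involution of $Y$. If a metric equals $g$ on $\{r\leqslant\lambda\}$, with $\lambda>r_0$, we call a maximal geodesic arc in $\{r\leqslant\lambda\}$ a {\em passage}. Like a core, it is part of a geodesic of $g$ and inherits its label.

\begin{The}\label{mirror}
Let $Z\subset\{(b,p)\in Y:|p_1+\eta|\geqslant\eta/2\}$ be compact and let $\eps>0$. There are $\lambda>r_0$ and an admissible metric $g'$, equal to $g$ on $\{r\leqslant\lambda\}$, such that:
\begin{enumerate}[(a)]
\item Each $w\in Z$ labels a passage. The $g'$-geodesic containing it has a next passage, whose reverse is labelled by a point of $Y$ within $\eps$ of $R(w)$.
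\item If a $g'$-geodesic has $r\to0$ in the past, then all its cores except the first have labels in $Y\cap\{p_1\geqslant\eta/2\}$.
\end{enumerate}
\end{The}

\begin{proof}
Fix $\eps_1\leqslant\theta\eta/10$, small in terms of $\eps$ and $E$. Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. We choose, in this order, large numbers $X$ and $L$, the functions $Q$, $V$ and $a$, large numbers $W$ and $\lambda$, and a small number $h$.

\smallskip
{\em Step 1: the lenses.} Let $k$ be the compactly supported function on $\R^d$ with $\nabla k=\varphi D$. Let $\Gamma$ be the time one map of the Hamiltonian $-k(p)\zeta(|b|/X)$. Then
$$
\Gamma(b,p)=(b-c\,\varphi D(p),\,p)+O(1/X),
$$
where $c=c(b,p)\in[0,1]$, and $c=1$ if $|b|\leqslant X/2$. Apply Lemma \ref{lens} to $G=\Gamma\Theta^{-1}$, with an error much smaller than $\eps_1$. Then apply Lemma \ref{generic}. For large $\lambda$, let $g^\lambda$ equal $g$ on $\{r\leqslant\lambda\}$ and be layered on $\{r\geqslant\lambda\}$ with lapse
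$$
\frac1r+\lambda\,\ell(x/\lambda,u)-\frac1\lambda\,\tau'(u)\chi(x/\lambda)V(x,\tau(u)),\qquad u=r/\lambda.
$$
Here $\ell$ is extended by zero outside $1<u<8$. The metric $g^\lambda$ is tame, because it is layered above $r_0$ and so a geodesic that leaves $\{r\leqslant r_0\}$ never returns.

We use two limits as $\lambda\to\infty$. In the variables $(y,u,\pi)=(x,r,p)/\lambda$, the metric $\lambda^{-4}g^\lambda$ is layered with lapse $\ell+O(1/\lambda)$ in the $C^1$ norm, by Lemma \ref{lens}(a). In the variables $(x,p)$, with $u$ as time, the Hamiltonian vector field of \eqref{ham} converges locally uniformly to that of
$$
\tau'(u)\Big(\tfrac12|p|^2+\tfrac12\langle Qx,x\rangle+V\Big).
$$
So the map from the future asymptote of a passage to the ensuing state at $r=7\lambda$ converges to $A\circ\Psi$, locally uniformly, and so do the inverses.

We record the consequence. Let $(x,q)$ be an ascending state at $r=7\lambda$ in a given bounded set. If $\lambda$ is large, it comes from a passage with a label $(b,p)\in Y$, and
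\begin{equation}\label{star}
|q-p-\eta e_1|\leqslant\eps_1,\qquad |x-b-\theta p+c\,\varphi D(p)|\leqslant\eps_1,
\end{equation}
with $c$ as above. Since Lemma \ref{lens}(c) is uniform, the bounded set may be chosen after the lenses.

\smallskip
{\em Step 2: the mirror.} Let $\beta:\R\to[0,1]$ be smooth and supported in $[0,1]$, with $\beta'>0$ on $(0,1/2)$ and $\beta(1/2)=1$. For $0<h\leqslant1$ and $0\leqslant\kappa\leqslant\kappa_0:=1-\eta/(80\lambda)$, replace the term $r^2dx_1^2$ of $g^\lambda$ by $m^2dx_1^2$, where
$$
m=r\Big(1-\kappa\,\zeta(x_1/L)\,\zeta(|x'|/W)\,\beta\big((r-7\lambda)/h\big)\Big).
$$
Call the result $g_\kappa$. In $\{r\geqslant6\lambda\}$ the lapse does not depend on $x$, and along geodesics
$$
\dot x_1=\frac{p_1}{m^2},\qquad \dot p=\frac{p_1^2}{m^3}\nabla_xm,\qquad |p_1|\leqslant m.
$$
So in this region $p_1$ keeps its sign, $x_1$ is monotone, and geodesics with $p_1=0$ are those of $g^\lambda$. No half-geodesic that stays in this region is bounded, since its limit geodesics would have $p_1=0$. Moreover, if $p_1\neq0$ then $|dp'/dx_1|\leqslant|\nabla_{x'}m|\leqslant C\lambda/W$, and this derivative vanishes for $|x_1|\geqslant2L$. We fix $W\geqslant L$ so large that
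\begin{equation}\label{thin}
p'\text{ varies by at most }c_0\lambda/2\text{ along any geodesic arc in }\{r\geqslant6\lambda\}.
\end{equation}

A {\em lower arc} is a maximal geodesic arc in $\{r<6\lambda\}$. A {\em bounce} is the arc between two consecutive lower arcs. A bounce must meet the support of $m-r$, since $r$ has a maximum on it. We call it positive or negative according to the sign of $p_1\neq0$. Its {\em entry} $(x,q)$ and its {\em exit} $(\hat x,\hat q)$ are its first and last states at $r=7\lambda$. We have $|q|,|\hat q|<6\lambda$. Hence $|dx/dr|$ is uniformly bounded between the entry and the first contact with the mirror, and likewise at the exit. So $x$ and $\hat x$ are bounded independently of $\lambda$, $\kappa$ and $h$.

A bounce is {\em inner} if each of the two adjacent lower arcs either meets $\{r\leqslant r_0\}$ or leads to another bounce.

\smallskip
{\em Step 3: for large $\lambda$, the entries and exits of inner bounces are bounded, uniformly in $\lambda$, $\kappa$ and $h$.} Suppose not, and take a sequence of counterexamples with $\lambda\to\infty$. We may assume that $q/\lambda\to\pi$, that $-\hat q/\lambda\to\tilde\pi$ and, after reversing time if necessary, that $|q|\to\infty$.

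We first show that $\pi\in\Sigma$. Follow the geodesic backwards from the entry, whose rescaled position tends to $(0,7)$, and pass to a subsequence. If the lower arc meets $\{r\leqslant r_0\}$, its momentum at $r=2\lambda$ has norm at most $r_0$. Then the limit trajectory is vertical at $u=2$ and is its own reverse, so $\pi\in\Sigma$. Otherwise the lower arc stays above $r_0$ and leads to another bounce, whose exit position is bounded. Below $r=2\lambda$ the term $1/r$ of the lapse contributes a displacement of at most $2/r_0$, so the rescaled displacement there tends to \eqref{floor}. Thus the limit trajectory returns to $(0,7)$, and again $\pi\in\Sigma$.

In the same way $\tilde\pi\in\Sigma$. By \eqref{thin}, $|\pi'+\tilde\pi'|\leqslant c_0/2$. Lemma \ref{generic} gives $\pi=0$, that is, $q=o(\lambda)$.

Near the axis, the flow between $r=\lambda$ and $r=7\lambda$ differs from the linear map \eqref{lin} by $O(1+|z|^2/\lambda)$ at the state $z$. So the backward geodesic reaches $r=\lambda$ at the state $(-\theta q,q)+o(|q|)$. Its momentum exceeds $r_0$, so it turns in the hyperbolic region above $r_0$, with displacement $o(1)$. It then regains the level $7\lambda$ at the position $-2\theta q+o(|q|)$. This position is unbounded, so it is not the exit of a bounce. Hence the bounce was not inner, a contradiction.

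We now fix $\lambda$ so large that \eqref{star} applies to all entries $(x,q)$ and reversed exits $(\hat x,-\hat q)$ of inner bounces, and to the bounded set of states used in Step 5.

\smallskip
{\em Step 4: every $g_\kappa$ is tame and satisfies (b).} Consider two consecutive inner bounces. Let $(\hat x,\hat q)$ be the exit of the first, $(x,q)$ the entry of the second, and $(b,p)$ the label of the passage between them. Apply \eqref{star} to this passage and to its reverse, and use \eqref{sigma}. We get
\begin{equation}\label{drift}
|\hat q-p+\eta e_1|\leqslant\eps_1,\qquad|q-p-\eta e_1|\leqslant\eps_1,\qquad|x-\hat x-sp|\leqslant2\eps_1,
\end{equation}
where $sp=2\theta p+(2-c\varphi-\hat c\varphi)D(p)$ with $c,\hat c\in[0,1]$. In particular $s\geqslant2\theta$.

If the first bounce is positive, then $p_1>\eta-\eps_1$. So the second is positive too, and $x_1-\hat x_1\geqslant\theta\eta$. If the second bounce is negative, then $p_1<-\eta+\eps_1$ and $x_1-\hat x_1\leqslant-\theta\eta$. During a bounce, $x_1$ moves in the direction given by its sign. Since entries and exits have bounded positions, a chain of consecutive inner bounces is finite.

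Every bounce of a geodesic, other than a first or last one, is inner. So each geodesic has finitely many bounces. A half-geodesic therefore ends either in a lower arc, where the metric is $g^\lambda$, or in $\{r\geqslant6\lambda\}$. In both cases it is unbounded. This is (T1).

Suppose that a geodesic has $r\to0$ in the past, so that its first core has a label with $p=0$. Consider any later core. All bounces between the two cores are inner. The first is positive by \eqref{star}, hence all of them are. Apply \eqref{star} to the reversed exit of the last one. It shows that the reverse of the later core has a label in $Y$ with momentum $-p$, where $p_1>\eta-\eps_1$. By \eqref{sigma}, this proves (b). In particular no core of this geodesic has its label in $P$, which is (T2).

\smallskip
{\em Step 5: $g'=g_{\kappa_0}$ satisfies (a) if $h$ is small.} Let $w=(b,p)\in Z$. As $X$ is large, the corresponding state $(x,q)$ at $r=7\lambda$ satisfies \eqref{star} with $c=1$. So $|q_1|\geqslant\eta/3$, and $|x|\leqslant L-1$ as $L$ is large. Over $\{|x|\leqslant L\}$ the mirror does not depend on $x$, and $m\leqslant\eta/10$ at $r=7\lambda+h/2$. Hence the momentum is conserved, and the geodesic turns back at the first level where
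$$
q_1^2/m^2+|q'|^2/r^2=1.
$$
At that level $\beta$ lies in a compact subset of $(0,1)$, so the derivative of the left side in $r$ is at least a constant times $1/h$. The geodesic therefore leaves the mirror after a horizontal displacement $O(h)$, uniformly on $Z$. Its reversed exit is $(x+O(h),-q)$.

By \eqref{star}, the label that corresponds to this state is bounded independently of $X$, so again $c=1$. Solving \eqref{star} for this label gives $R(w)+O(\eps_1)+O(h)$. The first constant depends only on $E$, and (a) follows.

\smallskip
{\em Step 6: $g'$ is admissible.} Take the path joining $g$ to its model, and add $\lambda\ell_0(r/\lambda)$ to the lapse of each of its metrics. Then deform the lapse on $\{r\geqslant\lambda\}$ linearly into that of $g^\lambda$. All these metrics are tame, for the same reason as $g^\lambda$. Finally let $\kappa$ grow from $0$ to $\kappa_0$, and use Step 4.
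\end{proof}

\subsection{Returning every geodesic}
\begin{Pro}\label{return}
Let $g$ be admissible, with a high level $r_0$. Let $K\subset U\subset\{r<r_0\}$, with $K$ compact and nonempty and $U$ open. There is an extension of $(g,r_0)$ in which, for each core that meets $K$, the geodesic containing this core meets $U$ at a time outside it.
\end{Pro}

\begin{proof}
Fix a normalization $\Theta$. Let $C$ and $\U$ be the sets of labels of the $g$-geodesics that meet $K$ and $U$. Both are $\sigma$-invariant, $C$ is compact, $\U$ is open, and $C\subset\U$. We use two mirrors.

The first mirror treats labels near $\Lambda\cup P$. Choose $\eta$ so that $|p|<\eta/2$ on $C\cap Y$, and take $\theta=1$ and $\varphi=0$. Let $O\subset\R^d$ be a closed ball with $C\cap\Lambda\subset\mathrm{int}\,O\times\{0\}$, and put
$$
\Delta=R(O\times\{0\})=(O+2\eta e_1)\times\{-2\eta e_1\}.
$$
We claim that some $\Xi\in\Ham(Y\setminus(\Lambda\cup C))$ commutes with $\sigma$ and maps $\Delta$ into $\U$.

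Let $\mathscr V$ be the component of $\G\setminus C$ that contains the connected set $\{|p|\geqslant\eta/2\}$. Its boundary is a nonempty subset of $C$, so $\mathscr V$ meets $\U$. The set $\mathscr V\setminus(\Lambda\cup P)$ is connected, because $\Lambda$ and $P$ have codimension $d\geqslant2$. So finitely many maps of the form \eqref{double}, supported away from $C$, move the centre $(b_0,-2\eta e_1)$ of $\Delta$ into $\U$. Before applying them, we shrink $\Delta$ towards its centre by the flow of $-\langle b-b_0,p+2\eta e_1\rangle$, cut off near $\Delta$ and extended by \eqref{double}. This proves the claim.

Pass to the normalization $\Theta\Xi$, which leaves the labels in $C$ unchanged. Let $Z=O\times\{|p|\leqslant\delta\}$, with $\delta\leqslant\eta/2$ so small that $R(Z)\subset\Xi^{-1}(\U)$. Theorem \ref{mirror}, with $\eps$ small, gives an extension $g'$ in which the conclusion holds for all cores labelled in $Z\cup\sigma(Z)$.

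The remaining labels lie in the compact $\sigma$-invariant set
$$
C_1=C\setminus\big(\mathrm{int}\,Z\cup\sigma(\mathrm{int}\,Z)\big).
$$
It is disjoint from $\Lambda\cup P$ and from $\{p_1\geqslant\eta/2\}$. By Theorem \ref{mirror}(b) and symmetry, a $g'$-geodesic that contains a core labelled in $C_1$ does not have $r\to0$ at either end.

For the second mirror, take a normalization and a high level $r_0'>\lambda$ for $g'$. From now on $Y$, $\Lambda$, $\sigma$ and $D$ refer to the model of $g'$. The $g'$-geodesics just considered have labels in a compact $\sigma$-invariant set $C'\subset Y\setminus\Lambda$. It lies in the open set $\U'$ of labels of $g'$-geodesics that meet $U$.

Choose $\varphi$ equal to $1$ near the range of $|p|$ on $C'$. By \eqref{sigma} and \eqref{R}, $R\to\sigma$ uniformly on $C'$ as $\theta,\eta\to0$. So $R(C')\subset\U'$ for small $\theta$ and $\eta$. Apply Theorem \ref{mirror} to $g'$, with $Z=C'\cap\{p_1\geqslant0\}$ and $\eps$ small. Since $C'=Z\cup\sigma(Z)$, every geodesic labelled in $C'$ acquires a new visit to $U$, in the future or in the past. The visits created by the first mirror are kept, because the metric is unchanged on $\{r\leqslant r_0'\}$.
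\end{proof}

\subsection{Equidistribution}
We identify the unit tangent bundles of all metrics with the bundle $SM$ of oriented directions. We write $\mu$ for the Liouville measure, and $\int_Jf$ for the integral of $f$ along an orbit over the time interval $J$.

\begin{Pro}\label{equi}
Let $g$ be admissible, with a high level $r_0$. Let $f_1,\dots,f_k\in C_c(SM)$ be nonnegative and supported over $\{r<r_0\}$, and let $\delta>0$. There are an extension $g'$ of $(g,r_0)$, numbers $\alpha,r_1>0$, and a set $\mathscr E\subset SM$ with $\int_{\mathscr E}f_i\,d\mu\leqslant\delta$ for all $i$, such that the following holds. For every $v\notin\mathscr E$ over $\{r<r_0\}$, the $g'$-geodesic of $v$ stays in $\{r\leqslant r_1\}$ during a compact interval $J$ that contains the core through $v$, and
$$
\Big|\alpha\int_Jf_i-\int f_i\,d\mu\Big|\leqslant\delta,\qquad 1\leqslant i\leqslant k.
$$
\end{Pro}

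\begin{proof}
Fix a normalization $\Theta$. Let $F_i(w)$ be the integral of $f_i$ along the $g$-geodesic labelled $w$. Then $F_i\in C_c(\G)$ and $\int F_i\,d\vol=\int f_i\,d\mu$.

By Vitali's theorem, choose finitely many small closed balls in $Y\setminus\Lambda$ that, together with their $\sigma$-images, are pairwise disjoint and cover the supports of the $F_i$ up to a set of small volume. Fill almost all of each ball with an even number of disjoint compact convex pieces, all of one small volume $\alpha/2$. Replace half of the pieces in each ball by their $\sigma$-images. Call the resulting sets $C_1,\dots,C_m$, and let $C$ be their union. Then $C\cap\sigma(C)=\varnothing$. If the choices are fine enough, the integral of each $F_i$ outside $C\cup\sigma(C)$ is at most $\delta/2$, and
\begin{equation}\label{riemann}
\Big|\alpha\sum_jF(w_j)-\int F\,d\vol\Big|\leqslant\frac\delta2
\end{equation}
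for all $w_j\in C_j$ and all $F\in\{F_i,F_i\circ\sigma\}$.

Take $\eta=\theta=1$ and $\varphi=0$. On $\{p_1>0\}$ the map $\Pi=\sigma\circ R$ preserves volume and increases $p_1$ by $2$. Let $B_1$ be a box of volume $\alpha/2$ in a slab $\{s<p_1<s+1\}$, with $s$ large, and put $B_j=\Pi^{j-1}(B_1)$. The cells $B_j$ and $C_j$ and their $\sigma$-images are pairwise disjoint.

Join the $B_j$ and the $C_j$ by arcs in general position in the connected manifold $Y\setminus\Lambda$, avoiding the $\sigma$-images of the cells. We get a compact connected set disjoint from its $\sigma$-image. Apply Proposition \ref{katok} in a small connected neighbourhood of this set, and then \eqref{double}. We obtain $\Xi\in\Ham(Y)$, commuting with $\sigma$, such that
$$
B^*=\{w\in B_1:\ \Xi(\Pi^{j-1}w)\in C_j\text{ for }1\leqslant j\leqslant m\}
$$
fills $B_1$ up to an arbitrarily small volume.

Pass to the normalization $\Theta\Xi$. Let $\mathscr E$ consist of the vectors whose new label lies neither in $\bigcup_j\Pi^{j-1}(B^*)$ nor in its $\sigma$-image. Then $\int_{\mathscr E}f_i\,d\mu\leqslant\delta$. Apply Theorem \ref{mirror}, with $Z$ a compact neighbourhood of $\bigcup_j(B_j\cup\sigma(B_j))$ in $\{|p_1|\geqslant2\}$.

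Consider a passage labelled $\Pi^{j-1}w$, with $w\in B^*$. Use Theorem \ref{mirror}(a) repeatedly in both directions of time; for the backward direction, note that $R(\sigma\Pi w)=w$. The passage is one of $m$ consecutive passages whose labels tend to $w,\Pi w,\dots,\Pi^{m-1}w$ as $\eps\to0$, uniformly in $w$. Let $J$ run from the beginning of the first to the end of the last. Then $\int_Jf_i$ tends to $\sum_jF_i(\Xi\Pi^{j-1}w)$, and \eqref{riemann} gives the estimate for small $\eps$. Reversed passages are handled by \eqref{riemann} for $F_i\circ\sigma$. Any high level $r_1>\lambda$ of $g'$ bounds all these arcs.
\end{proof}

\subsection{The limit metric}
\begin{proof}[Proof of Theorem \ref{main}]
Take compact sets $K_j$ that exhaust $M$, with relatively compact open neighbourhoods $U_j$. Take nonzero nonnegative functions $f_1,f_2,\ldots\in C_c(SM)$ such that every nonnegative element of $C_c(SM)$ is a uniform limit of some of them, with supports in a fixed compact set.

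We define admissible metrics $g_k$ and high levels $r_k$, with $r_{k+1}\geqslant4r_k$, so that $g_{k+1}$ is an extension of $(g_k,r_k)$. Let $g_1$ be hyperbolic. For odd $k$, apply Proposition \ref{return} to a pair $(K_j,U_j)$, using each pair infinitely often. For even $k$, apply Proposition \ref{equi} to $f_1,\dots,f_k$ with $\delta=2^{-k}$. At each step we take $r_k$ above the sets and supports about to be used, and above the level supplied by the last application of Proposition \ref{equi}.

Let $g$ be the smooth metric on $M\cong\R^n$ that equals $g_k$ on $\{r\leqslant r_k\}$. It is complete. Indeed, a divergent curve on which $r$ is bounded has infinite length because each $g_k$ is complete. Any other divergent curve crosses infinitely many of the hyperbolic slabs $\{r_k/2\leqslant r\leqslant r_k\}$, each of width $\log2$.

A bounded half-geodesic of $g$ would be one of some $g_k$, contrary to (T1). This proves (a).

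Let $\gamma$ be a geodesic of $g$, with $\gamma(0)\in K_j$. For large $k$, let $J_k$ be the maximal interval around $0$ on which $r\leqslant r_k$. These intervals exhaust $\R$. Suppose that step $k$ uses $(K_j,U_j)$. Then the $g_{k+1}$-geodesic with initial vector $\dot\gamma(0)$ meets $U_j$ at a time $t_k\notin J_k$. Between $0$ and $t_k$ it stays below the high level $r_{k+1}$, so it agrees with $\gamma$ there. Thus $\gamma(t_k)\in U_j$ with $|t_k|\to\infty$, and $\gamma$ is not escaping. With (a), this proves (b).

Almost every orbit in the dissipative part of the flow spends a finite time in each compact set, and is therefore escaping. So the flow is conservative.

Fix $i$ and $j$ with $\mathrm{supp}\,f_i\subset\{f_j>0\}$. By the Borel--Cantelli lemma, almost every $v\in\{f_j>0\}$ lies in only finitely many of the sets $\mathscr E$ of the even steps. The corresponding intervals $J$ contain $J_k$, so they exhaust $\R$. On them the $g_{k+1}$-geodesic of $v$ is a geodesic of $g$. Hence the limit in Proposition \ref{hopf}, for the pair $(f_i,f_j)$, is the constant $\int f_i\,d\mu/\int f_j\,d\mu$. For every invariant set $A$ we obtain
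$$
\frac{\int_Af_i\,d\mu}{\int f_i\,d\mu}=\frac{\int_Af_j\,d\mu}{\int f_j\,d\mu}.
$$
Every compact set lies in some $\{f_j>0\}$, so this ratio is the same for all indices. By the density of the $f_i$, the indicator function of $A$ is constant almost everywhere. This proves (c).
\end{proof}

\begin{Rem}
The construction can start from any admissible metric and any high level. In particular, $g$ can be chosen hyperbolic on a horoball. Since the Liouville measure has full support, almost every geodesic of $g$ is dense in the unit tangent bundle.
\end{Rem}

\begin{Rem}
The lenses of Theorem \ref{mirror} work only when $\lambda$ is large, so each step adds a large volume even above a bounded set of $x$. Theorem \ref{main} gives no information on metrics of finite volume, and none on metrics of bounded curvature.
\end{Rem}

\end{document}
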